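\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hh}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Splitting criteria in several variables]{Splitting criteria over polynomial algebras\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an affine algebra of dimension $d\ge 2$ over an algebraically closed field of characteristic $\ne 2$. Banerjee and Das proved that a projective $A[T]$-module of rank $d$ has a unimodular element if it maps onto an ideal of height $d$ with $d$ generators. We prove this over $A[T_1,\dots,T_n]$ for every $n$, and show that a weak Euler class is the only obstruction. We deduce these results from a theorem valid for all Noetherian rings containing $\frac12$. In characteristic $2$ they fail whenever $d$ is even and $n\ge d$.
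\end{abstract}

\maketitle

\section{Introduction}
A projective $A[T_1,\dots,T_n]$-module of rank greater than $\dim(A)$ has a unimodular element, that is, a free direct summand of rank one \cite{BR}. This article treats the next case, where the rank equals $\dim(A)$.

{\bf Throughout, $A$ is a commutative Noetherian ring of dimension $d\ge2$, and $R=A[T_1,\dots,T_n]$. Projective modules are finitely generated of constant rank.} For a projective $R$-module $P$ we put $P_0=P/(T_1,\dots,T_n)P$. Over any ring, $\lambda(P)$ denotes the class $\sum_i(-1)^i[\wedge^iP]$ in $K_0$.

\subsection{Splitting in several variables}
Suppose that $A$ is a reduced affine algebra over an algebraically closed field $k$. N. Mohan Kumar \cite{MK} showed that a projective $A$-module $P$ of rank $d$ has a unimodular element if it maps onto a complete intersection of height $d$. By the work of M. P. Murthy \cite{Mu} and A. Krishna \cite{Kr}, it is enough that $\lambda(P)=0$. Mohan Kumar's criterion was carried over to $A[T]$ by S. M. Bhatwadekar and R. Sridharan \cite{BS01}, in characteristic zero and for trivial determinant. S. Banerjee and M. K. Das then obtained the following.

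\begin{theorem}[\cite{BD}]\label{BDthm}
Let $A$ be an affine algebra over an algebraically closed field $k$ of characteristic $\ne2$. If a projective $A[T]$-module of rank $d$ maps onto an ideal of height $d$ generated by $d$ elements, then it has a unimodular element.
\end{theorem}

Their proof depends on $k(T)$ being a $C_1$ field, and so is confined to one variable. The corank one theorems of \cite{AF,ABH} do not reach several variables either. Here the corank is $n$, and the problem concerns singular rings, since for smooth $A$ all projective $R$-modules are extended from $A$ \cite{Li}. For $n\ge2$ the closest earlier result is due to M. K. Keshari and Md. A. Zinna \cite{KZ}, who assemble an obstruction out of \emph{oriented} Euler classes when $A\supset\mathbb Q$. We show that the orientations can be discarded.

Let $C\langle T\rangle$ denote the localization of $C[T]$ at the monic polynomials, and put
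\[
B_0=A,\qquad B_N=B_{N-1}\langle T_N\rangle,\qquad B=\bigcup_N B_N .
\]
Then $B$ is a flat $R$-algebra, Noetherian of dimension $d$. A projective $R$-module $P$ of rank $d$ has a weak Euler class $\ol e(P\otimes B)$ in the weak Euler class group $E_0(B)$ (see Section \ref{euler}). It is the class of $IB$ modulo complete intersections, for any surjection $P\sur I$ with $\hh(I)\ge d$. The next two theorems are proved in Section \ref{split}.

\begin{theorem}\label{A}
Let $A$ be an affine algebra over an algebraically closed field $k$ of characteristic $\ne2$, and let $n$ be arbitrary. Let $P$ be a projective $R$-module of rank $d$, and let $P\sur I$ be a surjection onto an ideal of height $\ge d$. The following are equivalent.
\begin{enumerate}
\item $P$ has a unimodular element.
\item $I$ is a quotient of $P'\oplus R$ for some projective module $P'$ of rank $d-1$.
\item $P$ is stably isomorphic to $P'\oplus R$ for some projective module $P'$ of rank $d-1$.
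\item $\ol e(P\otimes B)=0$.
\end{enumerate}
If $(d-1)!$ is invertible in $A$, they are also equivalent to
\begin{enumerate}
\item[(5)] $\lambda(P)=0$ in $K_0(R)$.
\end{enumerate}
In particular, $P$ has a unimodular element if $I$ is generated by $d$ elements, or if $P$ is stably free.
\end{theorem}

For stably free modules and $d!$ invertible, the last assertion also follows from the cancellation theorems of Rao \cite{Rao} and Wiemers \cite{Wi}. The base field matters only at the origin:

\begin{theorem}\label{Bthm}
The equivalences of Theorem \ref{A} hold for every Noetherian ring $A$ of dimension $d\ge 2$ containing $\frac12$, provided that $P_0$ has a unimodular element.
\end{theorem}

The main step is Theorem \ref{poly}: in a family of modules over the affine line, the Euler class is a polynomial function of the parameter. It is suggested by the Witt vector action on $NK$-groups \cite{We}, and by the way Roitman \cite{Ro} and Rao \cite{Rao} reduce unimodular polynomial rows to rings of dimension one.

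\subsection{The hypothesis on the characteristic}
In several variables the restriction on $k$ cannot be removed.

\begin{theorem}[Theorem \ref{example}]
Let $k$ be algebraically closed of characteristic $2$, let $d$ be even and let $n\ge d$. There are a normal affine $k$-domain $A$ of dimension $d$ and a stably free $R$-module $P$ of rank $d$ with no unimodular element, such that $P_0$ is free and $P$ maps onto an ideal of height $d$ generated by $d$ elements.
\end{theorem}

We do not decide the remaining pairs $(d,n)$ in characteristic $2$, nor whether (5) suffices in odd characteristic $p<d$.

\section{Preliminaries}
Here we describe the ring $B$ and state the main results that we quote. The unit ideal has infinite height. A polynomial is \emph{lex-monic} if its leading coefficient is $1$ for the lexicographic order with $T_1<T_2<\cdots$. Thus $B_N$ is the localization of $A[T_1,\dots,T_N]$ at the lex-monic polynomials. A substitution $T_i\mapsto T_i+T_1^{r_i}$ $(i\ge2)$ with $1\ll r_2\ll r_3\ll\cdots$ makes a given lex-monic polynomial monic in $T_1$.

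\begin{lemma}
The ring $B$ is Noetherian of dimension $d$.
\end{lemma}

\begin{proof}
Each $B_N$ has dimension $d$ \cite[Chapter IV, \S1]{Lam}, and $B$ is faithfully flat over $A$. So $\dim(B)=d$. Let $\mathfrak p$ be a prime of $B$ and put $\mathfrak p_N=\mathfrak p\cap B_N$. The ideal $\mathfrak p_NB_{N+1}\subset\mathfrak p_{N+1}$ is prime, of the same height as $\mathfrak p_N$. Since heights are bounded, the inclusion is an equality for large $N$. Hence $\mathfrak p$ is finitely generated, and Cohen's theorem applies.
\end{proof}

The spare variables of $B$ provide general position. Suppose that a module $M$, generators $m_1,\dots,m_r$ of $M$, and all the other data at hand are defined over $B_N$. We call $\sum_iT_{N+i}m_i$ a \emph{generic} element of $M$. Over an open set where $M$ is projective, this element, or any translate of it defined over $B_N$, gives a smooth map from affine $r$-space to the total space of $M$. Now $B$ is flat over $B_N[T_{N+1},\dots,T_{N+r}]$, and flat extension does not lower the height of an ideal. Hence, over that open set, \emph{a generic element satisfies a closed condition of codimension $j$ only at primes of $B$ of height $\ge j$}. If $j>d$, it satisfies the condition nowhere.

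We use the Euler class groups of \cite{BS00}. Let $L$ be a projective $B$-module of rank one, and put
\[
F'=L\oplus B^{d-2},\qquad F=F'\oplus B.
\]
Consider ideals $J$ of height $\ge d$ such that $J/J^2$ is generated by $d$ elements. An \emph{orientation} $\omega$ of $J$ is a surjection $F/JF\sur J/J^2$, taken up to automorphisms of determinant one. The units of $B/J$ act transitively on the orientations, through the determinant. The group $E(B,L)$ is generated by the pairs $(J,\omega)$. They are additive for comaximal intersections, and $(J,\omega)=0$ if $\omega$ lifts to a surjection $F\sur J$. The group $E_0(B,L)$ is defined in the same way from symbols $(J)$, with $(J)=0$ if $J$ is a quotient of $F$.

Let $P$ be a projective $B$-module of rank $d$, with an isomorphism $\chi:L\simeq\wedge^dP$. We call $\alpha\in P^*$ \emph{good} if $J=\alpha(P)$ has height $\ge d$. Composing $\alpha$ with an isomorphism $F/JF\simeq P/JP$ of determinant $\chi$ orients $J$. We write $[\alpha]\in E(B,L)$ for the resulting class.

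\begin{theorem}[{\cite[Lemma 5.4, Theorem 4.2, Corollary 3.4]{BS00}}]\label{BS}\leavevmode
\begin{enumerate}
\item $(J,u^2\omega)=(J,\omega)$ for every unit $u$ of $B/J$.
\item If $[\alpha]=0$ for some good $\alpha\in P^*$, then $P$ has a unimodular element.
\end{enumerate}
\end{theorem}

The standing hypothesis of \cite{BS00} that the ring contains $\mathbb Q$ does not enter the proofs of these statements. It serves to show that $[\alpha]$ is independent of $\alpha$, which we prove for $B$ in Proposition \ref{wd}.

The next result goes back to Bhatwadekar, Lindel and Rao \cite{BLR}. It is stated in \cite{KZ} for $f$ monic in $T_1$, and the substitution above reduces our version to that one.

\begin{theorem}[{\cite[Theorem 1.2]{KZ}}]\label{monic}
Let $P$ be a projective $R$-module of rank $d$ whose determinant is extended from $A$, and let $f\in R$ be lex-monic. If $P_f$ and $P/T_1P$ have unimodular elements, then so does $P$.
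\end{theorem}

\section{Euler classes over the ring $B$}\label{euler}
No assumption on the characteristic is made in this section.

\begin{lemma}\label{step}
Let $\alpha,\alpha'\in P^*$ be good, let $h\in B$, and let $\xi:F\to P$ satisfy $\wedge^d\xi=h^2\chi$. Suppose that $\alpha\xi$ is good, that $\alpha(P)+hB=B$, and that $\alpha'-\alpha\in h^4P^*$. Then $[\alpha]=[\alpha']$.
\end{lemma}

\begin{proof}
Put $\mathfrak b=\alpha\xi(F)+h^2B=\alpha'\xi(F)+h^2B$. We have $h^2P\subset\xi(F)$. Checking at the primes which contain $h$, and at those which do not, we get comaximal intersections
\[
\alpha\xi(F)=\alpha(P)\cap\mathfrak b,\qquad \alpha'\xi(F)=\alpha'(P)\cap\mathfrak b .
\]
The maps $\alpha\xi$ and $\alpha'\xi$ agree modulo $\mathfrak b^2$, so they give the same orientation $\omega$ of $\mathfrak b$. On $\alpha(P)$ and $\alpha'(P)$ they give $h^2$ times the orientations defined by $\chi$. By Theorem \ref{BS}(1), $[\alpha]=-(\mathfrak b,\omega)=[\alpha']$.
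\end{proof}

\begin{proposition}\label{wd}
The class $e(P)=e(P,\chi):=[\alpha]$ does not depend on the good element $\alpha$. It vanishes if and only if $P$ has a unimodular element.
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be good, with all data defined over $B_N$. Take generic elements $\xi_1,\dots,\xi_{d+1}$ of $\Hom(F,P)$, and then generic elements $\gamma_1,\dots,\gamma_{d+1}$ of $P^*$, each with new variables. Let $C$ be the polynomial ring over $B_N$ in these variables. Over $C$ define
\[
\wedge^d\xi_j=h_j\chi,\qquad \xi_j'=\xi_j\circ(1_{F'}\oplus h_j),\qquad \alpha_0=\alpha,\qquad \alpha_j=\alpha_{j-1}+h_j^4\gamma_j .
\]
Suppose that the image $J$ of $\alpha_{j-1}$ has height $\ge d$ in $C$. The variables of $\xi_j$ do not occur in $\alpha_{j-1}$, so $J+h_jC$ has height $\ge d+1$. Outside $V(h_j)$ the form $\alpha_j$ is generic. Hence its image has height $\ge d$ as well. Outside $V(J)$ we may locally take $\alpha_{j-1}$ as a coordinate on $P$. The image of $\alpha_{j-1}\xi_j'$ is then $(x_1,\dots,x_{d-1},h_jx_d)$, where $(x_1,\dots,x_d)$ is a row of a generic matrix with determinant $h_j$. So this image also has height $\ge d$.

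These bounds persist under any flat $B_N$-algebra map $C\to B$. After such a map, Lemma \ref{step} applies to each $\xi_j'$ and gives
\begin{equation}\label{chain}
[\alpha]=\Big[\alpha+\sum_jh_j^4\gamma_j\Big].
\end{equation}
The same holds for $\beta$. Let $T_{N'}$ be the last variable used for the $\xi_j$. The $h_j$ generate an ideal of height $\ge d+1$, hence the unit ideal of $B_{N'}$. So $\alpha-\beta=\sum_j h_j^4\delta_j$, with $\delta_j\in P^*$ defined over $B_{N'}$. Replacing $\gamma_j$ by $\gamma_j+\delta_j$ is a translation of variables over $B_{N'}$, and so gives another flat map $C\to B$. Use \eqref{chain} for $\beta$ with this map, and for $\alpha$ with the inclusion. The right hand sides coincide, so $[\alpha]=[\beta]$.

The last assertion follows from Theorem \ref{BS}(2), since a surjection $P\sur B$ has class zero.
\end{proof}

\begin{lemma}\label{quot}
Let $J$ be an ideal of height $\ge d$ which is a quotient of $P'\oplus B$, with $P'$ projective of rank $d-1$. Then $(J)=0$ in $E_0(B,L)$ for every $L$.
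\end{lemma}

\begin{proof}
Let $(\alpha',g)$ be the surjection. Adding $g$ times a generic form to $\alpha'$, we may assume that $\hh\alpha'(P')\ge d-1$. Put $M=L\otimes(\det P')^{-1}$ and let $\nu\in M^*$ be generic. The image $J_1$ of $(\alpha',\nu)$ has height $\ge d$ and is comaximal with $J$. The image of $(\alpha',g\nu)$ is $J\cap J_1$. Both are forms on $P'\oplus M$, whose determinant is $L$. By Proposition \ref{wd}, $(J)+(J_1)=(J_1)$.
\end{proof}

Thus the groups $E_0(B,L)$ all have the same generators and the same relations. We denote this group by $E_0(B)$, and the image of $e(P)$ in it by $\ol e(P)$.

A \emph{curve} will mean a map $c:F'\to B$ whose image has height $\ge d-1$. Put $\ol B=B/c(F')$. A \emph{parameter} of $\ol B$, or of a localization of $\ol B$, is an element lying in no minimal prime. For a parameter $g$ of $\ol B$, the form $(c,g):F\to B$ is good, and its oriented image does not depend on the lift of $g$ to $B$. Let $[g]_Y\in E(B,L)$ be the part of this oriented ideal supported in a set $Y$, and let $(g)_Y$ be its image in $E_0(B)$. Both vanish if $Y$ contains all the zeros of $g$.

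If $Y$ is a finite set of closed points, these symbols depend only on $g$ modulo a high power of the ideal of $Y$. They are therefore defined for parameters of the semilocal ring at $Y$. By the Chinese remainder theorem and prime avoidance, such a parameter can be approximated to any order by a parameter of $\ol B$. We may also require the latter to be close to $1$ at finitely many other closed points.

\begin{lemma}\label{curve}
The rule $H((J))=(J,\omega)+(J,-\omega)$ is independent of $\omega$ and defines a homomorphism $H:E_0(B)\to E(B,L)$. For a curve $c$, a finite set $Y$ of closed points on it, and parameters $g,w$ at $Y$, we have
\[
(gw)_Y=(g)_Y+(w)_Y,\qquad [gw^2]_Y=[g]_Y+H((w)_Y).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{hyp}
[w^2]_Y=[w]_Y+[-w]_Y .
\end{equation}
We may take $w$ to be a parameter of $\ol B$. Let $Y_1$ be its set of zeros outside $Y$. Choose $\epsilon\in\ol B$ which vanishes to high order on $Y$, is a unit on $Y_1$, and lies in every minimal prime not contained in a point of $Y_1$. Then $w'=w+\epsilon^2$ is a parameter. Its set $Y_2$ of zeros outside $Y$ is disjoint from $Y_1$. We have $w'\equiv\epsilon^2$ modulo $w$, and $w\equiv-\epsilon^2$ modulo $w'$. So Theorem \ref{BS}(1), applied to the three parts of $(c,ww')$, gives
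\[
0=[w^2]_Y+[w]_{Y_1}+[-w']_{Y_2}=[w^2]_Y-[w]_Y-[-w]_Y .
\]

Any orientation $\omega$ of an ideal $J$ lifts to a map $(c,w):F\to J$. Adding a generic element of $\Hom(F',J^2)$ makes $c$ a curve. For $Y=V(J)$ and a unit $u$ at $Y$, equation \eqref{hyp} gives
\[
(J,u\omega)+(J,-u\omega)=[u^2w^2]_Y=[w^2]_Y .
\]
Hence $H((J))$ does not depend on $\omega$. It vanishes when $J$ is a quotient of $F$, so $H$ is a homomorphism. Next, multiply the $L$-component of $c$ by a lift of $u$, and add a generic element of $\Hom(F',J^4)$. Equation \eqref{hyp} for this new curve says that
\begin{equation}\label{unit}
[uw^2]_Y=H((w)_Y)\quad\text{for every unit $u$ at $Y$.}
\end{equation}

Finally, take $g$ and $w$ to be parameters of $\ol B$, with sets of zeros $Y_g$ and $Y_w$ outside $Y$, and with $w$ close to $1$ on $Y_g$. Then $(gw)_Y=-(g)_{Y_g}-(w)_{Y_w}=(g)_Y+(w)_Y$. By \eqref{unit} on $Y_w$, we also get
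\[
[gw^2]_Y=-[g]_{Y_g}-H((w)_{Y_w})=[g]_Y+H((w)_Y).\qedhere
\]
\end{proof}

The following comparison with $K_0$ adapts arguments of Murthy \cite{Mu}; see also \cite{DM}.

\begin{lemma}\label{K0}
Let $P$ and $P'$ be projective $B$-modules of rank $d$.
\begin{enumerate}
\item If $P$ and $P'$ are stably isomorphic, then $\ol e(P)=\ol e(P')$.
\item If $\ol e(P)=0$, then $\lambda(P)=0$.
\item If $\lambda(P)=0$, then $(d-1)!\,\ol e(P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Bass's cancellation theorem, $P'$ is the kernel of a surjection $(b,\alpha):B\oplus P\sur B$. Adding $b$ times a generic form to $\alpha$, we may assume that $\alpha$ is good. As $b$ is a unit modulo $\alpha(P)$, the projection $P'\to B$ also has image $\alpha(P)$.

(2) At a maximal ideal containing $J$, any two systems of $d$ generators of $J$ have isomorphic Koszul complexes. The sum of these complexes over $V(J)$ is a perfect complex over $B$. Let $\kappa(J)\in K_0(B)$ be its class. If $\alpha:P\sur J$ is good, this sum is quasi-isomorphic to the Koszul complex of $\alpha$, so $\kappa(J)=\lambda(P)$. Since $\lambda(F)=0$, we get a homomorphism $\kappa:E_0(B)\to K_0(B)$ with $\kappa(\ol e(P))=\lambda(P)$.

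(3) Let $P\sur J$ be good and put $r=(d-1)!$. Write $J=(a_1,\dots,a_d)+J^2$, where $c=(a_1,\dots,a_{d-1})$ is a curve. There is $z\in J^2$ with $J=(a_1,\dots,a_d,z)$ and $z(1-z)\in(a_1,\dots,a_d)$. This gives a homomorphism
\[
U=\mathbb Z[X_1,\dots,X_d,Y_1,\dots,Y_d,Z]\Big/\Big(\sum X_iY_i-Z(1-Z)\Big)\longrightarrow B
\]
with $X_i\mapsto a_i$ and $Z\mapsto z$. The ideal $\mathfrak j=(X_1,\dots,X_d,Z)$ is a local complete intersection of height $d$, and the $X_i$ form a basis of $\mathfrak j/\mathfrak j^2$. For such an ideal, \cite[Theorem 2.2]{Mu} provides a projective $U$-module $M$ of rank $d$ which maps onto $(X_1,\dots,X_{d-1})+\mathfrak j^r$ and satisfies $[M]-[U^d]=-[U/\mathfrak j]$.

The module $U/\mathfrak j$ is resolved by the Koszul complex of the $X_i$ over $U_{1-Z}$. So its class pulls back to $\kappa(J)=0$, and $M\otimes B$ is stably free. By (1) and Lemma \ref{curve},
\[
0=\ol e(M\otimes B)=(a_d^r)_{V(J)}=r\,\ol e(P).\qedhere
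\]
\end{proof}

\section{Euler classes in a one-parameter family}
For a map $\psi$ from $B$ to an abelian group, put $\Delta_b\psi(a)=\psi(a+b)-\psi(a)$. We call $\psi$ \emph{polynomial} if, for some $\ell$, all the differences $\Delta_{b_1}\cdots\Delta_{b_\ell}\psi$ vanish. For a $B[S]$-module $Q$ and $a\in B$, we write $Q(a)=Q/(S-a)Q$.

\begin{theorem}\label{poly}
Assume that $A$ is reduced and contains $\frac12$. Let $Q$ be a projective $B[S]$-module of rank $d$, with an isomorphism $\chi:L[S]\simeq\wedge^dQ$. Then there is a polynomial map $\psi:B\to E_0(B)$ such that $\psi(0)=0$ and
\[
e(Q(a))=e(Q(0))+H(\psi(a))\qquad\text{for all }a\in B .
\]
\end{theorem}

\begin{proof}
We shall place the zeros of sections of all the $Q(a)$ on a single curve, and then extract a square root on that curve.

\medskip\noindent{\bf Step 1. A section of $Q$.}
The total quotient ring of $B$ is a product of fields. So there is a non-zero divisor $\pi\in B$ such that $Q_\pi$ is free. Since $\dim(B/\pi B)<d$, Plumstead's theorem \cite{Pl} gives $\alpha_0\in Q^*$ which is surjective modulo $\pi$. Choose a basis $\epsilon_1,\dots,\epsilon_d$ of $Q_\pi^*$ inside $\pi Q^*$. Put $\alpha=\alpha_0+\sum h_i\epsilon_i$, where $h_1$ is $S^r$ plus a generic constant, and $h_2,\dots,h_d$ are then taken generic of degree $<r$ in $S$. Write $\alpha=\sum f_i\epsilon_i$ over $B_\pi[S]$. We take $r\ge 1$ so large that $f_1$ is monic of degree $r$.

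The form $\alpha(0)$ is good, and $I=\alpha(Q)$ is comaximal with $\pi$. The ring
\[
\Lambda=B[S]/I=B_\pi[S]/(f_1,\dots,f_d)
\]
is finite over $B_\pi$. Its fibre over a prime of $B_\pi$ has vector space dimension $\ge j$ exactly when the $f_i$ have a common factor of degree $j$ over the algebraic closure of the residue field. As $f_1$ has only finitely many monic factors, this is a condition of codimension $\ge j(d-1)$ on $f_2,\dots,f_d$ modulo $f_1$. It follows that $\dd=I\cap B$ has height $\ge d-1$. It also follows, as $2(d-1)\ge d$, that the fibres over primes of height $\le d-1$ have dimension $\le1$. Note that $\pi$ is a non-zero divisor modulo $\dd$.

\medskip\noindent{\bf Step 2. A curve.}
Put $B'=(B_{1+\pi B})_\pi$. Its primes have height $\le d-1$. Let $\dd'$, $I'$ and $\Lambda'$ be the corresponding localizations. By Step 1 and Nakayama's lemma, $\Lambda'=B'/\dd'$, and this ring is Artinian. Hence $I'=(\dd',S-b)$ for some $b\in B'$, and
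\[
I'/I'^2\simeq\dd'/\dd'^2\oplus\Lambda'.
\]
So $\dd'/\dd'^2$ is generated by $d-1$ elements. Choose $c:F'\to\dd$ whose image generates it, and add to $c$ a generic element of $\Hom(F',\dd^2)$. Then $c$ is a curve, and $\pi$ is a parameter of $\ol B=B/c(F')$.

Let $Y$ be the finite set $V(\pi)\subset\Spec\ol B$, and let $O=\ol B_{1+\pi\ol B}$ be its semilocal ring. The parameters of $O$ are the elements which become units in the Artinian ring $O_\pi$. Since $c$ generates $\dd'$ at the primes of $\Lambda'$, we have $O_\pi=\Lambda'\times\Lambda''$ for some ring $\Lambda''$.

The two surjections onto $I'/I'^2$ given by $(c,S-b)$ and by $\alpha$ differ by an isomorphism, because $\Lambda'$ is Artinian. For a suitable unit $u$ of $\Lambda'$, the polynomial
\[
g=g_0+g_1S=\big(u(S-b),\,1\big)\in\Lambda'[S]\times\Lambda''[S]=O_\pi[S]
\]
therefore has the following property:
\begin{itemize}
\item[$(*)$] $(c,g)$ generates $I'$, and $(c,g)\equiv\alpha\sigma$ modulo $I'^2$ for an isomorphism $\sigma:F\otimes\Lambda'\to Q\otimes\Lambda'$ of determinant $\chi$.
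\end{itemize}

As $I$ is comaximal with $\pi$, there is a relation $1=\pi\sum_{i=0}^s q_ib^i$ in $\Lambda'$ with $q_i\in B$. The element $1-\pi q_0$ is a unit of $O$, so $b$ is a unit of $\Lambda'$. Thus $g_0$ is a unit of $O_\pi$. The element $z=g_1/g_0=(-b^{-1},0)$ satisfies
\[
(1-\pi q_0)z^{s+1}=\pi\sum_{i=1}^s(-1)^iq_iz^{s+1-i}.
\]
Let $\ol O$ be the image of $O$ in $O_\pi$, and put $O_1=\ol O[z]$. The equation shows that $O_1$ is finite over $\ol O$ and that $z$ is nilpotent modulo $\pi O_1$. Hence $z$ lies in the Jacobson radical of $O_1$. Moreover, a power of $\pi$ multiplies $O_1$ into $\ol O$. So for each $M$,
\begin{equation}\label{small}
z^\ell O_1\subset\pi^M\ol O\qquad\text{for all large }\ell .
\end{equation}

\medskip\noindent{\bf Step 3. Reduction to $Y$.}
Choose $\rho\in B$, invertible in $B'$, such that $\rho^2g$ is the image of some $G=G_0+G_1S\in\ol B[S]$. Consider the minimal primes of $\ol B$ which do not survive in $O_\pi$. They meet $1+\pi\ol B$, so none of them contains the kernel of $\ol B\to O$. Changing $G_0$ by an element of this kernel, we may assume that $G_0$ is a parameter of $\ol B$. Choose $t\in1+\pi B$ lying in all these primes, such that $\rho$ is a unit of $B_{\pi t}$ and $(*)$ already holds over $B_{\pi t}[S]$, with $G$ and $\rho^2\chi$ in place of $g$ and $\chi$.

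Choose $\tau\in B$ divisible by a high power of $t$ and congruent to $1$ modulo a high power of $\pi$. We claim that, for all $a\in B$,
\begin{equation}\label{local}
e(Q(a))-e(Q(0))=[G_0]_Y-[G(a\tau)]_Y .
\end{equation}

First, $e(Q(a))=e(Q(a\tau))$, by Quillen's argument \cite{Qu}. Indeed, a basis of $Q_\pi$ gives an isomorphism $Q(S)_\pi\simeq Q(S+S')_\pi$ which is the identity at $S'=0$. Substituting $\pi^jS'$ for $S'$, with $j$ large, clears the denominators of this map and of its inverse. We obtain $Q(S)\simeq Q(S+\pi^jS')$ over $B[S,S']$. Its determinant is a unit equal to $1$ at $S'=0$, hence equal to $1$ because $B$ is reduced.

Next, $G(a\tau)$ is a parameter of $\ol B$, since it is congruent to $G_0$ modulo $t$ and equals the unit $G_0(1+a\tau z)$ in $O_\pi$. We compare the oriented images of $\alpha(a\tau)$ and $(c,G(a\tau))$ on three sets.
\begin{itemize}
\item On $D(\pi t)$ they agree up to the square $\rho^2$.
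\item On $V(t)$ neither depends on $a$. Indeed, modulo $\tau$ each form agrees with its value at $a=0$. At the points of $V(t)$, the element $\tau$ lies in the square of the image of that value, and Nakayama's lemma applies.
\item On $V(\pi)$ the form $\alpha(a\tau)$ is surjective.
\end{itemize}
Thus $\alpha(a\tau)$ is good, and $[\alpha(a\tau)]-[G(a\tau)]_{D(\pi)}$ is independent of $a$. Since $[G(a\tau)]_{D(\pi)}=-[G(a\tau)]_Y$, this proves \eqref{local}.

\medskip\noindent{\bf Step 4. A square root.}
By Lemma \ref{curve}, the formula $\dv(w/\pi^j)=(w)_Y-(\pi^j)_Y$ defines a homomorphism $\dv:O_\pi^*\to E_0(B)$. It kills the image of $O^*$. Choose $M\ge1$ with $\pi^M\in G_0O$, and then $\ell\ge1$ as in \eqref{small}. The binomial coefficients of $\frac12$ lie in $\mathbb Z[\frac12]$, so we may put
\[
W(a)=\sum_{i<\ell}\binom{1/2}{i}(a\tau z)^i\in O_1^*,\qquad \psi(a)=-\dv W(a).
\]
Clearly $\psi(0)=0$. By \eqref{small}, we have $1+a\tau z=\varepsilon W(a)^2$ in $O_\pi$ for some $\varepsilon\in1+\pi^MO$. Write $W(a)=w/\pi^j$ with $w\in O$. After multiplying $w$ and $\pi^j$ by a power of $\pi$, we have
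\[
G(a\tau)\,\pi^{2j}=\varepsilon G_0\,w^2\quad\text{in }O.
\]
Also $[\varepsilon G_0]_Y=[G_0]_Y$, because $\varepsilon\equiv1$ modulo $G_0$. Lemma \ref{curve} now gives $[G(a\tau)]_Y-[G_0]_Y=H(\dv W(a))$. Together with \eqref{local}, this is the required formula.

It remains to see that $\psi$ is polynomial. In $\mathbb Z[\frac12][a,b_1,\dots,b_\ell][[Z]]$, form the $\ell$-fold multiplicative difference of $(1+aZ)^{1/2}$ with increments $b_1,\dots,b_\ell$. It becomes $1$ when any $b_i$ is set to zero. For $j\ge1$, its coefficient of $Z^j$ is thus homogeneous of degree $j$ and divisible by $b_1\cdots b_\ell$. So the series is $1$ modulo $Z^\ell$. Hence the $\ell$-fold differences of $W$ lie in $1+z^\ell O_1$, where $\dv$ vanishes by \eqref{small}.
\end{proof}

\begin{corollary}\label{rigid}
In the situation of Theorem \ref{poly}, let $m$ be an integer invertible in $A$. Suppose that $m\,\ol e(Q(a))=0$ for all large $N$ and all $a\in T_{N+1}+B_N$. Then $e(Q(a))$ is independent of $a\in B$. In particular, $m\,\ol e(Q(a))=0$ for all $a\in B$.
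\end{corollary}

\begin{proof}
The composite of $H$ with $E(B,L)\to E_0(B)$ is multiplication by $2$. So $\phi(a)=m\,\ol e(Q(a))$ equals $\phi(0)+2m\psi(a)$, and is polynomial. Given $a$, take $N$ large with $a\in B_N$. The identity $\Delta_{T_{N+1}}\cdots\Delta_{T_{N+\ell}}\phi(a)=0$ expresses $\phi(a)$ as a signed sum of values which vanish by hypothesis. Hence $\phi=0$ and $2m\psi=0$.

Suppose that $\psi\ne0$. Then there is a largest $j\ge1$ for which some $\Delta_{b_1}\cdots\Delta_{b_j}\psi$ is non-zero. This difference is a constant function, and its value is additive in $b_1$. It is killed by $2m$, while $B=2mB$. So it is zero, a contradiction.
\end{proof}

\section{Splitting criteria in several variables}\label{split}
We now return from $B$ to the polynomial algebra.

\begin{theorem}\label{main}
Assume that $2m$ is invertible in $A$, where $m\ge1$ is an integer. A projective $R$-module $P$ of rank $d$ has a unimodular element if and only if $P_0$ has one and $m\,\ol e(P\otimes B)=0$.
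\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{wd}. For the converse, note that a ring homomorphism which does not lower heights induces a map of weak Euler class groups, compatible with $\ol e$. We may therefore assume that $A$ is reduced. By Swan's theorem \cite{Sw}, $\det(P)$ becomes extended from the coefficient ring after a finite subintegral extension of $A$. Such an extension is a universal homeomorphism on spectra, so it preserves our hypotheses. The existence of a unimodular element descends along it, by \cite[Lemma 3.1]{Bh}. So we may also assume that $\det(P)$ is extended from $A$.

For $b\in B^n$, let $P(b)$ be the base change of $P$ along $T_i\mapsto b_i$. We first show that every $P(b)$ has a unimodular element. Call a sequence $b_1,b_2,\dots$ \emph{independent} if $b_i\in T_{N_i+1}+B_{N_i}$ with $N_1<N_2<\cdots$. In that case $B_{N_i+1}=B_{N_i}\langle b_i\rangle$, so an infinite independent sequence defines a flat endomorphism $T_i\mapsto b_i$ of $B$. Hence
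\begin{equation}\label{weak}
m\,\ol e(P(b))=0
\end{equation}
whenever $b_1,\dots,b_n$ is independent.

Suppose that \eqref{weak} holds whenever $b_1,\dots,b_j$ is independent. Apply Corollary \ref{rigid} to $Q=P(b_1,\dots,b_{j-1},S,b_{j+1},\dots,b_n)$. It shows that \eqref{weak} holds whenever $b_1,\dots,b_{j-1}$ is independent. By descending induction, \eqref{weak} holds for all $b$. The same corollary now shows that $e(P(b))$ is constant in each coordinate of $b$. Thus $e(P(b))=e(P_0\otimes B)=0$, and $P(b)$ has a unimodular element.

We finish by induction on $n$, using only that $\det(P)$ is extended and that $P_0$ and all the $P(b)$ have unimodular elements. The case $n=0$ is trivial. For $n\ge1$ these properties pass to $P/T_1P$, which therefore has a unimodular element. Since $P\otimes B$ has one, so does $P\otimes A[T_1,\dots,T_N]_f$ for some $N\ge n$ and some lex-monic $f$. Substitute $T_n^{r_j}$ for $T_j$ when $j>n$, with $1\ll r_{n+1}\ll\cdots\ll r_N$. This leaves $P$ unchanged and turns $f$ into a lex-monic element of $R$. Theorem \ref{monic} completes the proof.
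\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
Clearly (1) implies (2), (3) and (5). As $B$ is flat over $R$, Lemma \ref{quot} shows that (2) implies (4). Lemma \ref{K0}(1) shows that (3) implies (4). None of these implications uses the hypothesis on $P_0$. By Theorem \ref{main} with $m=1$, (4) implies (1). If $(d-1)!$ is invertible, then (5) implies (1) by Lemma \ref{K0}(3) and Theorem \ref{main} with $m=(d-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the preceding proof, it suffices to show that each of (4) and (5) forces $P_0$ to have a unimodular element. Over a reduced affine algebra of dimension $d$ over an algebraically closed field, a projective module of rank $d$ with $\lambda=0$ has a unimodular element (\cite[Theorem 3.8]{Mu} together with \cite{Kr}). Unimodular elements lift modulo nilpotents, so we need only check that $\lambda(P_0)=0$.

This is clear under (5). Under (4), Lemma \ref{K0}(2) allows us to write $\lambda(P)=[M]-[R^r]$ with $M\otimes B$ free. Then $M\otimes A[T_1,\dots,T_N]_f$ is free for some $N\ge n$ and some lex-monic $f$. After a change of variables $f$ is monic, so $M\otimes A[T_1,\dots,T_N]$ is free by the affine Horrocks theorem \cite{Qu}. Setting the variables to zero gives $\lambda(P_0)=0$.
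\end{proof}

\section{A counterexample in characteristic two}
In this section $k$ is algebraically closed of characteristic $2$, the integer $d\ge2$ is even, and $q=d+3$. Put
\[
A=k[x_0,\dots,x_d]/(x_0^q+\cdots+x_d^q),\qquad R=A[T_1,\dots,T_d].
\]
The ring $A$ is a normal domain, singular only at the vertex. Define
\begin{gather*}
\gamma=1+T_1^q+\cdots+T_{d-1}^q,\qquad h=1+\gamma T_d^q,\\
v=(u,f_1,\dots,f_d)=(1+T_dhx_0,\ hx_1+T_1,\ \dots,\ hx_{d-1}+T_{d-1},\ hx_d+1).
\end{gather*}

\begin{theorem}\label{example}
The row $v$ is unimodular. The stably free module $P=R^{d+1}/Rv$ maps onto the ideal $I=(f_1,\dots,f_d)$, which has height $d$, and $P_0$ is free. However, $P$ has no unimodular element.
\end{theorem}

Adjoining further variables gives examples for all $n\ge d$. The obstruction is a residue. It is modelled on the map $\langle a\rangle\mapsto a^{-1}\otimes a$ from the theory of bilinear forms in characteristic two (compare \cite{Ka}), and we construct it first.

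For a $k$-algebra $C$, put $D(C)=C\otimes_{C^2}C$, viewed as a $C$-module through the left factor. Put $\delta y=y\otimes1+1\otimes y$, so that $(\delta y)^2=0$. Suppose that $C$ has a $2$-basis $y_1,\dots,y_r$. Then the products $\delta y_J=\prod_{j\in J}\delta y_j$ form a basis of $D(C)$, and
\begin{equation}\label{taylor}
1\otimes b=\sum_{J\subset\{1,\dots,r\}}(\partial_Jb)\,\delta y_J,\qquad \partial_J=\prod_{j\in J}\frac{\partial}{\partial y_j}.
\end{equation}
It follows that $dy_1\wedge\cdots\wedge dy_r\mapsto\delta y_1\cdots\delta y_r$ is a $C$-linear map $\Omega^r_{C/k}\to D(C)$ which does not depend on the $2$-basis.

Let $V=\operatorname{Proj}A$. Let $X$ be the projective closure of $\Spec A$ with the vertex removed, and let $p:X\to V$ be the projection. Put $y_i=x_i/x_d$. By adjunction,
\[
\theta=x_d^{\,d}\,x_0^{1-q}\,dy_1\wedge\cdots\wedge dy_{d-1}
\]
is a regular section of $p^*\Omega^{d-1}_V$ on the punctured affine cone. It is homogeneous of degree $-2$, so it extends to $X$ and vanishes at infinity. We map it to $D$ as above. Every morphism $\Spec O\to X$, with $O$ local, then gives an element $\theta=\sum a_i\otimes b_i$ of $D(O)$. If the closed point maps to infinity, the $a_i$ can be taken in the maximal ideal.

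Now let $O$ be a finitely generated field over $k$, with $2$-basis $z_1,\dots,z_r$. For a non-zero form $\nu=g\,dz$ of top degree, where $dz=dz_1\wedge\cdots\wedge dz_r$, put
\[
\Phi(\nu)=\sum_ia_i\,g^{-1}\,\partial_1\cdots\partial_r(b_ig)\,dz=\sum_ia_i\,\frac{\mathcal C(b_i\nu)^{\otimes2}}{\nu}.
\]
Here $\mathcal C$ is the Cartier operator, so $\Phi$ does not depend on the $2$-basis. Derivations are linear over squares. Hence $\Phi$ does not depend on the expression chosen for $\theta$, and $\Phi(w^2\nu)=\Phi(\nu)$.

\begin{lemma}\label{res}
Let $O$ be a discrete valuation ring essentially of finite type over $k$, with a morphism $\Spec O\to X$. Let $\nu\ne0$ be a form of top degree over its fraction field.
\begin{enumerate}
\item If $\nu$ has even order, or if the closed point maps to infinity, then $\Phi(\nu)$ is regular.
\item If $\nu$ has a simple pole, then $\Phi(\nu)$ has at most a simple pole, with residue $\Phi(\operatorname{Res}\nu)$.
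\end{enumerate}
\end{lemma}

\begin{proof}
A uniformizer $t$ and a lift $z$ of a $2$-basis of the residue field form a $2$-basis of $O$. Up to a square factor, $\nu$ is $g\,dz\wedge dt$ or $t^{-1}g\,dz\wedge dt$, with $g\in O^*$. In the first case $\Phi(\nu)$ is clearly regular. In the second, write $\partial_z$ for the product of the $\partial/\partial z_j$. Then
\[
\Phi(\nu)=\sum_ia_ig^{-1}\big(t^{-1}\partial_z(b_ig)+\partial_z\partial_t(b_ig)\big)\,dz\wedge dt .
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Modulo $I$, the element $h$ is a unit and $(hx_0)^q=\gamma$. So $h\equiv1+(T_dhx_0)^q$, which is a multiple of $u$. Hence $v$ is unimodular. The ring $R/I$ is finite free of rank $q$ over $k[T_1,\dots,T_d]_h$, so $\hh(I)=d$. As $d$ is even, the linear form $(0,f_2,f_1,\dots,f_d,f_{d-1})$ kills $v$. It induces a surjection $\alpha:P\sur I$. At the origin $u=1$, so $P_0$ is free.

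Put $K=k(T_1,\dots,T_d)$ and $dT=dT_1\wedge\cdots\wedge dT_d$, and extend scalars to $A_K=A\otimes_kK$. After the automorphism $x_i\mapsto x_i/h$ of $A_K$, the row becomes
\[
v=(1+T_dx_0,\ x_1+T_1,\ \dots,\ x_{d-1}+T_{d-1},\ x_d+1).
\]
Now $I$ defines a smooth closed point $\xi$. Its residue field $E=K[x_0]/(x_0^q+\gamma)$ is separable over $K$.

Suppose that $P\otimes A_K=P'\oplus A_K$, and write $\alpha=(\alpha',a)$. Changing the splitting, we may replace $\alpha'$ by $\alpha'+a\beta$ for any $\beta\in P'^*$. Take $\beta$ general in the $K$-span of a set of generators of $P'^*$ and their products with the $x_i$. These sections generate all $1$-jets, so Bertini's theorem applies on the smooth part of $D(a)$, in any characteristic. A general choice also avoids the vertex. On $V(a)$ the only zero of $\alpha'$ is $\xi$, where $\alpha$ gives a regular system of parameters. So the zero scheme of $\alpha'$ is a smooth curve over $K$ which misses the vertex. Let $\Gamma$ be its component through $\xi$, and let $\ol\Gamma$ be the regular projective model of $\Gamma$. There is a morphism $\ol\Gamma\to X$ sending $\ol\Gamma\setminus\Gamma$ to infinity.

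Exterior multiplication by $v$ trivializes $\det(P')=\det(P\otimes A_K)$. The form $x_0^{1-q}dx_1\wedge\cdots\wedge dx_d$ trivializes the canonical bundle of the punctured cone. By adjunction, these give a nowhere vanishing form $\nu_0\in\Omega^1_{\Gamma/K}$. Put $\nu=dT\wedge\nu_0/a$, a form of top degree on $K(\Gamma)$ over $k$. On $\Gamma$ it has no zeros, and its only pole is a simple one at $\xi$.

Let $e_0,\dots,e_d$ be the standard basis of $R^{d+1}$. The basis $u^{-1}e_1,e_2,\dots,e_d$ of $P\otimes E$ has determinant one, and $\alpha$ sends it to $u^{-1}f_2,f_1,\dots,f_d,f_{d-1}$. Hence $\operatorname{Res}_\xi\nu=u\,x_0^{1-q}\,dT$, where $x_0^{1-q}$ is a square. By Lemma \ref{res}, the form $\Phi(\nu)$ is regular on $\ol\Gamma\setminus\{\xi\}$. At $\xi$ it has at most a simple pole, with residue $\Phi(u\,dT)$.

In $D(E)$ we have $\theta=x_0^{1-q}\,\delta T_1\cdots\delta T_{d-1}$. By \eqref{taylor}, the sum $\sum a_i\partial_1\cdots\partial_d(b_iu)$ is the coefficient of $\delta T_1\cdots\delta T_d$ in $\theta\cdot(1\otimes u)$. This coefficient is $x_0^{1-q}\,\partial u/\partial T_d=x_0^{2-q}$. Therefore
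\[
\Phi(u\,dT)=x_0^{2-q}u^{-1}\,dT .
\]
As $\ol\Gamma$ is regular and $k$ is perfect, $\Omega^{d+1}_{\ol\Gamma/k}$ is the dualizing sheaf of $\ol\Gamma/K$ tensored with the line $K\,dT$. The residue theorem thus gives $\Tr_{E/K}(x_0^{2-q}u^{-1})=0$.

On the other hand, $u^{-1}=h^{-1}\sum_{j=0}^{q-1}(T_dx_0)^j$ in $E$. Also $\Tr_{E/K}(x_0^i)=0$ unless $q$ divides $i$, and $\Tr_{E/K}(1)=1$ because $q$ is odd. So
\[
\Tr_{E/K}(x_0^{2-q}u^{-1})=T_d^{\,q-2}/h\ne0,
\]
a contradiction.
\end{proof}

\begin{remark}
The row $v$ is completable at the origin but not over $R$. For $p=2$, this contradicts Theorem 2.7 of the preprint \cite{Ban}. The proof given there rests on its Lemma 2.2, in which sums and products of nilpotent matrices are taken to be nilpotent. We have used nothing from that preprint.
\end{remark}

\end{document}
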